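\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pure Point Spectrum for Limit-Periodic Operators]{A Short Proof of the Denseness of Pure Point Spectrum for Limit-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Damanik and Gorodetski states that any bounded Schr\"odinger operator on $\ell^2(\Z)$ acquires pure point spectrum under a suitable, arbitrarily small, limit-periodic perturbation. We give a short and self-contained proof. It rests on the observation that the eigenfunction correlator of two fixed sites is continuous, under bounded pointwise convergence of potentials, at every operator with pure point spectrum. A compactness argument then reduces the theorem to the classical Kunz-Souillard bound for independent identically distributed perturbations, which we also prove. Correlated random variables and weak-disorder estimates are not needed.

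The same argument covers continuous sampling functions over a dynamical system. For every irrational frequency, it yields a dense set of sampling functions with pure point spectrum for almost every phase.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

To a bounded potential $V : \Z \to \R$ one associates the self-adjoint operator
\[
[H_V \psi](n) = \psi(n+1) + \psi(n-1) + V(n) \psi(n)
\]
on $\ell^2(\Z)$. It has \emph{pure point spectrum} if its eigenvectors span a dense subspace. This never happens when $V$ is periodic. At the other extreme, the work of Kunz and Souillard \cite{KS80} and of Delyon, Kunz and Souillard \cite{DKS83} shows that it happens almost surely once independent, uniformly distributed noise of any fixed strength is added to $V$. The purpose of this paper is to pass from that classical result to almost periodic perturbations by a soft argument.

\subsection{Limit-Periodic Potentials}

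A potential is \emph{limit-periodic} if it lies in the $\ell^\infty$-closure of the periodic ones. In this class, purely absolutely continuous spectrum is dense and purely singular continuous spectrum is generic; see \cite{A09, DGan11} and the survey \cite{DF18}. P\"oschel \cite{P83} found examples with pure point spectrum at large coupling, and Molchanov and Chulaevsky \cite{MC84} announced a denseness result in the continuum. The following is the main theorem of Damanik and Gorodetski \cite[Theorems~1.1 and~1.2]{DG16}.

\begin{theorem}\label{t.lp}
Let $V : \Z \to \R$ be bounded and let $\varepsilon > 0$. Then $H_{V+W}$ has pure point spectrum for some limit-periodic $W$ with $\|W\|_\infty < \varepsilon$. In particular, pure point spectrum occurs on a dense subset of the space of limit-periodic potentials.
\end{theorem}

Avila and Damanik \cite{AD26} have recently shown that pure point spectrum is generic in $\ell^\infty(\Z)$. That result does not apply to the limit-periodic potentials, which form a nowhere dense set there, and the proof in \cite{DG16} is the only earlier proof of Theorem~\ref{t.lp} that we know of.

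In \cite{DG16}, the perturbation $W$ is a sum of independent random periodic potentials with shrinking amplitudes and growing periods. We keep this construction and change its analysis. Damanik and Gorodetski treat all the summands in one computation. Since every random variable reappears periodically, they have to extend the Kunz-Souillard method to correlated potentials. Since the amplitudes shrink, they also need Simon's quantitative bounds \cite{S82} on the Kunz-Souillard integral operators at weak disorder.

We instead estimate the eigenfunction correlator for one pair of sites at a time. For each pair we use a single summand and regard the others as a fixed background. If the period of that summand is long enough, the expected correlator is almost the same as for i.i.d.\ noise. So the only localization estimate we need concerns i.i.d.\ noise of one fixed strength, and it does not matter how the constants depend on that strength.

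\subsection{Quasi-Periodic Potentials}

The argument applies equally to potentials of the form $V_{f,x}(n) = f(T^n x)$.

\begin{theorem}\label{t.qp}
Let $T$ be a bijection of a compact metric space $\Omega$.

{\rm (a)} If $x \in \Omega$ is not periodic, then $H_{V_{f,x}}$ has pure point spectrum for a dense set of $f \in C(\Omega,\R)$.

{\rm (b)} Let $T$ be a homeomorphism, and let $\nu$ be a Borel probability measure that gives no weight to the set of periodic points. Then, for a dense set of $f \in C(\Omega,\R)$, the operator $H_{V_{f,x}}$ has pure point spectrum for $\nu$-almost every $x$.
\end{theorem}

Part (a) is \cite[Theorem~1.4]{DG16}, and it contains \cite[Theorem~1.3]{DG16}. Part (b) goes beyond \cite{DG16}, where a single orbit is treated. For any irrational rotation of $\T = \R/\Z$, Liouville or not, it gives arbitrarily small continuous sampling functions with pure point spectrum for Lebesgue almost every phase.

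\subsection{Localization for Sums of Random Layers}

Both theorems follow from one statement. Call a random potential $X$ an \emph{$(\eta,L)$-layer} if $\|X\|_\infty \le \eta$ and the variables $X(n)$, $|n| \le L$, are independent and uniformly distributed on $[-\eta,\eta]$. The values of $X$ outside $[-L,L]$ may depend on these variables in any way.

\begin{theorem}\label{t.layers}
Given $M \ge 0$ and a summable sequence of positive numbers $\{\eta_k\}_{k \ge 1}$, there are positive integers $L_k$ with the following property. Let $X_1, X_2, \ldots$ be independent random potentials with $\|X_k\|_\infty \le \eta_k$, and suppose that $X_k$ is an $(\eta_k,L_k)$-layer for all large $k$. Then, for each $V$ with $\|V\|_\infty \le M$, the operator $H_{V + \sum_k X_k}$ almost surely has pure point spectrum.
\end{theorem}

We quote no localization result in the proof. Its tools are the spectral theorem, perturbation theory for a simple eigenvalue of a matrix, Plancherel's theorem, and weak convergence of measures.

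Several of the ideas are borrowed. The i.i.d.\ bound, Proposition~\ref{p.ks}, is due to \cite{KS80, DKS83}. So is the two-step contraction behind it, and the use of the Fourier transform for that contraction follows \cite{DKS83, S82}; compare also \cite{SVW98}. We shorten the usual derivation by averaging over a single site, as in Aizenman's treatment of correlators \cite{A94}. This removes the multidimensional change of variables, its Jacobian, and the appeal to oscillation theory. Freezing all but one generation of a random series is a device used by Chulaevsky \cite{C12} in multiscale analysis at large coupling. What we add is the continuity statement in Lemma~\ref{l.rho}(c) and its use in Lemma~\ref{l.local}.

The lengths $L_k$ come from compactness and are not explicit. For this reason we do not recover the supplementary result on H\"older sampling functions, \cite[Theorem~1.5]{DG16}. We also neither use nor reprove the results on linearly correlated potentials, \cite[Theorems~1.8 and~1.12]{DG16}, whose role is taken over by Theorem~\ref{t.layers}.\footnote{This avoids a step that we were unable to verify. In the proof of Lemma~2.3 in the arXiv version of \cite{DG16}, the linear functionals $\mathcal{L}_j$ that carry the correlations occur in the substitution, but not in the arguments of the densities in the transformed integral.}

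Section~\ref{s.layers} contains the proof of Theorem~\ref{t.layers}. Theorem~\ref{t.lp} is deduced from it in Section~\ref{s.lp}, and Theorem~\ref{t.qp} in Section~\ref{s.qp}.

\section{From Independent Noise to Random Layers}\label{s.layers}

For a bounded self-adjoint operator $H$ on $\ell^2(\Z)$ and $m,n \in \Z$, the \emph{eigenfunction correlator} is
\[
\rho(H;m,n) = \sup \big\{ |\langle \delta_m, g(H) \delta_n \rangle| : g \in C(\R), \ \|g\|_\infty \le 1 \big\} \in [0,1].
\]
Equivalently, it is the total variation of the measure $I \mapsto \langle \delta_m, \chi_I(H) \delta_n \rangle$. Parts (a) and (b) of the following lemma are standard; see \cite{A94, AW15}.

\begin{lemma}\label{l.rho}
Let $V$ be bounded, let $H = H_V$, and let $H_j$ be bounded self-adjoint operators that converge strongly to $H$.

{\rm (a)} The operator $H$ has pure point spectrum if
\begin{equation}\label{e.sum}
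\sum_{n \in \Z} \rho(H;m,n) < \infty \quad \text{for } m = 0,1.
\end{equation}

{\rm (b)} For all $m,n$, we have $\rho(H;m,n) \le \liminf_j \rho(H_j;m,n)$.

{\rm (c)} If $H$ has pure point spectrum, then $\rho(H;m,n) = \lim_j \rho(H_j;m,n)$ for all $m,n$.
\end{lemma}

\begin{proof}
(a) Let $m \in \{0,1\}$ and let $\phi$ be the projection of $\delta_m$ onto the continuous subspace of $H$. Cover the spectrum by finitely many disjoint intervals $I$. Then
\[
\|\phi\|^2 = \sum_I \sum_n \langle \delta_m, \chi_I(H) \delta_n \rangle \langle \delta_n, \chi_I(H) \phi \rangle \le \max_I \|\chi_I(H) \phi\| \sum_n \rho(H;m,n).
\]
The spectral measure of $\phi$ has no atoms, so the maximum tends to zero with the lengths of the intervals. Hence $\phi = 0$. The pure point subspace thus contains $\delta_0$ and $\delta_1$. Being invariant under $H$, it contains every $\delta_n$.

(b) The $H_j$ are uniformly bounded, so polynomial approximation shows that $g(H_j) \to g(H)$ strongly for each continuous $g$. Now take the supremum over $g$.

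(c) Let $\{\psi_i\}_{i \ge 1}$ be an orthonormal basis with $H \psi_i = E_i \psi_i$. The $E_i$ are distinct, because the Wronskian of two $\ell^2$ solutions at the same energy is constant and hence zero. Therefore
\[
\rho(H;m,n) = \sum_i |\psi_i(m) \psi_i(n)|.
\]
Let $G = g(H_j)$ with $\|g\|_\infty \le 1$. Since $G$ commutes with $H_j$,
\[
(E_i - E_l) \langle \psi_i, G \psi_l \rangle = \langle \psi_i, G (H_j - H) \psi_l \rangle - \langle (H_j - H) \psi_i, G \psi_l \rangle .
\]
So for fixed $i \ne l$, the entry $\langle \psi_i, G \psi_l \rangle$ tends to zero as $j \to \infty$, uniformly in $g$. The diagonal entries have modulus at most one. Writing $\Pi_N$ for the projection onto the span of $\psi_1, \ldots, \psi_N$ and expanding $\langle \Pi_N \delta_m, G \Pi_N \delta_n \rangle$, we find
\[
\limsup_{j \to \infty} \rho(H_j;m,n) \le \sum_{i \le N} |\psi_i(m) \psi_i(n)| + \|\delta_m - \Pi_N \delta_m\| + \|\delta_n - \Pi_N \delta_n\| .
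\]
Let $N \to \infty$ and combine the result with (b).
\end{proof}

We turn to i.i.d.\ noise. A reader who is willing to take the classical Proposition~\ref{p.ks} for granted can continue with Lemma~\ref{l.local}. Fix $\eta > 0$, put $r = (2\eta)^{-1} \chi_{[-\eta,\eta]}$, and define operators on $L^2(\R)$ by
\[
K h = r * h, \qquad (J h)(y) = |y|^{-1} h(1/y).
\]
Then $\|K\| \le 1$ and $J$ is unitary.

\begin{lemma}\label{l.contraction}
The number $q = q(\eta) = \|KJK\|$ is less than $1$.
\end{lemma}

\begin{proof}
Let $P$ be the Fourier projection onto the frequencies $|\xi| \le 1/2$. By Cauchy-Schwarz, $\|Ph\|_\infty^2 \le \|h\|_2^2 / (2\pi)$. Since $K$ is the Fourier multiplier $\sin(\eta \xi)/(\eta \xi)$, there is $c > 0$ such that
\begin{equation}\label{e.loss}
\|Kh\|_2^2 \le \|h\|_2^2 - c \|h - Ph\|_2^2 \quad \text{for all } h \in L^2(\R).
\end{equation}
Suppose $q = 1$. Choose unit vectors $h_j$ with $\|KJKh_j\|_2 \to 1$ and put $g_j = K h_j$, so that $\|g_j\|_2 \to 1$. Applying \eqref{e.loss} to $h_j$ and to $J g_j$ gives
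\[
g_j - P g_j = K(h_j - P h_j) \to 0 \quad \text{and} \quad J g_j - P J g_j \to 0 .
\]
But $y \mapsto 1/y$ exchanges the inside and the outside of $[-1,1]$, and so
\[
\|g_j\|_2^2 = \int_{-1}^1 \big( |g_j|^2 + |J g_j|^2 \big) = \int_{-1}^1 \big( |P g_j|^2 + |P J g_j|^2 \big) + o(1) \le \frac{2}{\pi} + o(1).
\]
This contradicts $\|g_j\|_2 \to 1$.
\end{proof}

\begin{prop}\label{p.ks}
Let $\omega = \{\omega_j\}_{j \in \Z}$ be i.i.d.\ with density $r$, let $U$ be a bounded potential, and put $A = 2 + \eta + \|U\|_\infty$. Then, for $m \ne n$,
\[
\E \rho(H_{U + \omega};m,n) \le \frac{A}{\eta} \, q^{\lfloor (|n-m|-1)/2 \rfloor}.
\]
Consequently, $H_{U+\omega}$ almost surely has pure point spectrum.
\end{prop}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{l.rho}(a). For the first, we may translate and reflect so that $m = 0 < n$. Restrict $H_{U+\omega}$ to $[-L,L]$, where $L \ge n$. The resulting matrix has simple eigenvalues $E_i \in [-A,A]$, with normalized eigenvectors $\psi_i$. Extended by zero, these restrictions converge strongly to $H_{U+\omega}$. By Lemma~\ref{l.rho}(b) and Fatou's lemma, it is enough to prove the bound for $\E \sum_i |\psi_i(0) \psi_i(n)|$.

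\smallskip

\emph{Integration over $\omega_0$.} Fix all the other variables. Define rational functions of $E$ by $y_{L+1} = y_{-L-1} = 0$ and
\[
y_{\pm j} = \frac{1}{E - U(\pm j) - \omega_{\pm j} - y_{\pm (j+1)}}, \qquad j = L, \ldots, 1.
\]
They do not involve $\omega_0$. Let $Z$ be the finite set of energies at which one of the denominators vanishes. If $\psi$ is an eigenvector with eigenvalue $E \notin Z$, then solving the eigenvalue equation inward from both ends gives $\psi(\pm j) = y_{\pm j} \, \psi(\pm(j-1))$. In particular $\psi(0) \ne 0$, and, using the equation at the origin as well,
\begin{equation}\label{e.ratio}
\psi(n) = y_1 \cdots y_n \, \psi(0), \qquad \omega_0 = E - U(0) - y_{-1} - y_1 .
\end{equation}

Each $E_i$ is an analytic function of $\omega_0$ with derivative $|\psi_i(0)|^2$. If it is constant, then $\psi_i(0) = 0$ and the index $i$ contributes nothing. Otherwise it is strictly increasing, so it lies in $Z$ for only finitely many $\omega_0$, and the substitution $E = E_i(\omega_0)$ turns $|\psi_i(0) \psi_i(n)| \, d\omega_0$ into $|y_1 \cdots y_n| \, dE$. The ranges of the different $E_i$ are disjoint outside $Z$, since $E$ determines $\omega_0$ by \eqref{e.ratio} and the eigenvalues are simple. Summing over $i$ and averaging over the other variables, we obtain
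\begin{equation}\label{e.average}
\E \sum_i |\psi_i(0) \psi_i(n)| \le \int_{-A}^A \E \Big( r\big(E - U(0) - y_{-1} - y_1\big) \, |y_1 \cdots y_n| \Big) \, dE .
\end{equation}

\smallskip

\emph{Integration over $\omega_1, \ldots, \omega_n$.} Now fix $E$. Almost surely none of the denominators vanishes. Fix also the $\omega_j$ with $j \notin [1,n]$, and with them $y_{-1}$ and $y_{n+1}$. Put $(R_j h)(y) = h(E - U(j) - y)$ and
\[
f_0(y) = r\big(E - U(0) - y_{-1} - y\big), \qquad f_j = R_j K J f_{j-1} .
\]
For $1 \le j \le n$, the quantities $y_{j+1}, \ldots, y_{n+1}$ do not depend on $\omega_j$, and
\begin{align*}
\int |y_j| \, f_{j-1}(y_j) \, r(\omega_j) \, d\omega_j & = \int (J f_{j-1})\big(E - U(j) - y_{j+1} - \omega_j\big) \, r(\omega_j) \, d\omega_j \\
& = f_j(y_{j+1}).
\end{align*}
Integrating $f_0(y_1) |y_1 \cdots y_n|$ over $\omega_1, \ldots, \omega_n$, in this order, therefore gives $f_n(y_{n+1})$. By Cauchy-Schwarz, this is at most $\|r\|_2 \|f_{n-1}\|_2$.

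The $R_j$ are unitary, and they commute with $K$ because $r$ is even. Thus $f_{j+2} = R_{j+2} (KJK) R_{j+1} J f_j$, and $\|f_{j+2}\|_2 \le q \|f_j\|_2$. Since $\|f_1\|_2 \le \|f_0\|_2 = \|r\|_2 = (2\eta)^{-1/2}$, the integrand on the right of \eqref{e.average} is at most $(2\eta)^{-1} q^{\lfloor (n-1)/2 \rfloor}$. The bound follows.
\end{proof}

The next lemma replaces i.i.d.\ noise by a layer. We use the following form of the mapping theorem \cite[Theorem~2.7]{B99}: if random elements $Y_j$ of a metric space converge in distribution to $Y$, and if $F$ is a bounded Borel function that is almost surely continuous at $Y$, then $\E F(Y_j) \to \E F(Y)$.

\begin{lemma}\label{l.local}
Given $\eta, B > 0$, there is $N = N(\eta,B)$ with the following property. For each $m \in \{0,1\}$ and each $n$ with $|n| \ge N$, there is $L$ such that
\[
\E \rho(H_{U+X};m,n) \le n^{-2}
\]
for every potential $U$ with $\|U\|_\infty \le B$ and every $(\eta,L)$-layer $X$.
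\end{lemma}

\begin{proof}
By Proposition~\ref{p.ks}, we can choose $N \ge 2$ such that
\begin{equation}\label{e.iid}
\E \rho(H_{U+\omega};m,n) < n^{-2} \quad \text{whenever } m \in \{0,1\}, \ |n| \ge N, \ \|U\|_\infty \le B.
\end{equation}
Fix such $m$ and $n$, and suppose that no $L$ works. Then there are potentials $U_j$ with $\|U_j\|_\infty \le B$ and $(\eta,j)$-layers $X_j$ such that $\E F(U_j + X_j) > n^{-2}$, where $F(V) = \rho(H_V;m,n)$.

Give $[-B-\eta,B+\eta]^\Z$ the product topology, which is compact and metrizable. Along a subsequence, $U_j$ converges pointwise to some $U$ with $\|U\|_\infty \le B$. On any finite set of sites, $X_j$ has the same law as $\omega$ once $j$ is large. Hence $U_j + X_j \to U + \omega$ in distribution along this subsequence.

Convergence of potentials in this space implies strong convergence of the operators. By Lemma~\ref{l.rho}(b), $F$ is lower semicontinuous, hence Borel. By Proposition~\ref{p.ks} and Lemma~\ref{l.rho}(c), $F$ is almost surely continuous at $U + \omega$. The mapping theorem gives $\E F(U + \omega) \ge n^{-2}$, contrary to \eqref{e.iid}.
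\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.layers}]
Put $B = M + \sum_k \eta_k$, and choose integers $N_1 < N_2 < \cdots$ with $N_k \ge N(\eta_k,B)$. The conclusion of Lemma~\ref{l.local} persists when $L$ is increased. So we can choose one $L_k$ that works for $\eta_k$ and $B$, for $m = 0,1$, and for the finitely many $n$ with $N_k \le |n| < N_{k+1}$.

Let $H = H_{V + \sum_l X_l}$, let $k$ be so large that $X_k$ is an $(\eta_k,L_k)$-layer, and let $N_k \le |n| < N_{k+1}$. The potential $U = V + \sum_{l \ne k} X_l$ is independent of $X_k$ and satisfies $\|U\|_\infty \le B$. Conditioning on $U$ and applying Lemma~\ref{l.local} to $X_k$, we get
\[
\E \rho(H;m,n) \le n^{-2}, \qquad m = 0,1.
\]
This holds for all but finitely many $n$, and $\rho \le 1$ for the remaining ones. Thus \eqref{e.sum} holds almost surely, and Lemma~\ref{l.rho}(a) applies.
\end{proof}

\section{Application to Limit-Periodic Potentials}\label{s.lp}

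It remains to choose the layers. For the main theorem we take them periodic.

\begin{proof}[Proof of Theorem~\ref{t.lp}]
Let $L_k$ be given by Theorem~\ref{t.layers} for $M = \|V\|_\infty$ and $\eta_k = 2^{-k-1} \varepsilon$. Let the variables $X_k(n)$, for $k \ge 1$ and $|n| \le L_k$, be independent and uniformly distributed on $[-\eta_k,\eta_k]$. Extend $X_k$ to $\Z$ with period $2L_k + 1$. Then the $X_k$ are independent $(\eta_k,L_k)$-layers.

The series $W = \sum_k X_k$ converges uniformly and has periodic partial sums. So $W$ is limit-periodic, and $\|W\|_\infty \le \varepsilon/2$. By Theorem~\ref{t.layers}, $H_{V+W}$ has pure point spectrum almost surely. If $V$ is limit-periodic, then so is $V + W$, which gives the denseness statement.
\end{proof}

\section{Application to Quasi-Periodic Potentials}\label{s.qp}

Here the layers are obtained by sampling random continuous functions along an orbit.

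\begin{proof}[Proof of Theorem~\ref{t.qp}]
Given $s > 0$, take a finite continuous partition of unity $\{\varphi_i\}$ on $\Omega$ whose supports have diameter less than $s$. Let $\gamma_i$ be independent standard Gaussian variables, let $\Phi$ be their distribution function, and set
\[
h(z) = 2 \, \Phi \Big( \sum_i \gamma_i \sqrt{\varphi_i(z)} \Big) - 1, \qquad z \in \Omega.
\]
This is a random continuous function. The sum is a standard Gaussian for each $z$, so $h(z)$ is uniformly distributed on $[-1,1]$. The values of $h$ at points with mutual distances at least $s$ involve disjoint sets of the $\gamma_i$, and are therefore independent.

Fix $f_* \in C(\Omega,\R)$ and $\varepsilon > 0$. Let $L_k$ be given by Theorem~\ref{t.layers} for $M = \|f_*\|_\infty$ and $\eta_k = 2^{-k-1} \varepsilon$. If $x$ is not periodic, then
\[
d_k(x) = \min_{-L_k \le i < j \le L_k} \operatorname{dist}(T^i x, T^j x) > 0 .
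\]
In case (a), put $s_k = d_k(x)$. In case (b), choose $s_k > 0$ with $\nu\{d_k < s_k\} < 2^{-k}$. By the Borel-Cantelli lemma, $\nu$-almost every $x$ then satisfies $d_k(x) \ge s_k$ for all large $k$.

Let $h_k$ be independent random functions as above, with $s = s_k$. Then $f = f_* + \sum_k \eta_k h_k$ is continuous and $\|f - f_*\|_\infty < \varepsilon$. Whenever $d_k(x) \ge s_k$, the potential $X_k(n) = \eta_k h_k(T^n x)$ is an $(\eta_k,L_k)$-layer. Theorem~\ref{t.layers}, applied with $V = V_{f_*,x}$, now gives (a).

In case (b), the proof of that theorem shows that for $\nu$-almost every $x$, the operator $H_{V_{f,x}}$ almost surely satisfies \eqref{e.sum}. This is a Borel condition on the pair $(f,x)$, by Lemma~\ref{l.rho}(b). By Fubini's theorem, almost every realization of $f$ satisfies it for $\nu$-almost every $x$, and Lemma~\ref{l.rho}(a) gives (b).
\end{proof}

\begin{remark}
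Let $\Omega = \varprojlim \Z / k! \Z$, let $Tx = x + 1$, and let $\nu$ be Haar measure. The map $f \mapsto V_{f,0}$ identifies $C(\Omega,\R)$ isometrically with the space of limit-periodic potentials, and $x \mapsto V_{f,x}$ carries $\nu$ to Haar measure on the hull of $V_{f,0}$. So Theorem~\ref{t.qp}(b) also shows that, for a dense set of limit-periodic potentials, almost every element of the hull has pure point spectrum.
\end{remark}

\end{document}
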